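\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hth}{\hat{\theta}}

\begin{document}

\title[Flow maps and well-posedness for moist convection]{Flow maps and well-posedness for moist convection in a single column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single column model of moist convection is known to have measure valued solutions, in which the temperature and the parcel paths are both random. For all admissible data we construct a solution whose temperature is deterministic and Lipschitz in time. It is given by a flow map under an explicit condition on the data, which holds generically. For a uniformly lifted column we give a selection principle under which the state of the column is unique and depends in a Lipschitz way on the data. Counterexamples show that, in general, there need be no solution given by a flow map and no continuous choice of solution.
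\end{abstract}
\maketitle

\noindent\textbf{Key words}: Rearrangement, Lagrangian solutions, selection principle, uniqueness.

\noindent\textbf{AMS subject classifications}: 35A02, 35D30, 35Q86.

\section{Introduction}

This paper concerns the model of a convecting column of moist air formulated by Bokhove \emph{et al.} \cite{report}. Each parcel carries a potential temperature $\theta$ and a moisture content $q$, and conserves their sum. The moisture may not exceed a given saturation value $Q^{sat}(\theta,z,t)$. Any excess condenses and warms the parcel, and the column at once rearranges itself so that $\theta$ increases with height. The time dependence of $Q^{sat}$ represents large scale forcing. In the basic example, a column lifted as a whole, $Q^{sat}$ depends only on $\theta$ and on the altitude $z+a(t)$.

Goldman \cite{Goldman} studied weak Lagrangian solutions for special $Q^{sat}$ and special data. The general existence theorem is due to Cheng, Cheng, Cullen, Norbury and Turner \cite[Theorem 5.1]{CCCNT}. Their solution is a probability measure on temperature histories and parcel paths, with H\"older exponent $1/2$ in time. They expected that weak Lagrangian solutions do not exist in general and that the evolution is unstable, but neither assertion is proved there. The computations of Bokhove \emph{et al.} \cite{report} and Cheng \emph{et al.} \cite{QJ} show saturated and unsaturated parcels interleaving as the grid is refined. Turner and Norbury \cite{TN} found that different adjustment algorithms can reach different states. We know of no uniqueness or stability theorem for the model.

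Our aim is to determine how much of the randomness in \cite{CCCNT} is needed, and whether the problem can be made well posed. Under the hypotheses of \cite{CCCNT} we construct a solution whose temperature is deterministic and Lipschitz in time. Its parcels can split only where the slope of $\theta_0+q_0$ lies between $-\max|\partial_zQ^{sat}|$ and $0$, so for generic data it is given by a flow map. It also satisfies a selection principle. For a lifted column, and for all data, this principle determines the temperature and the distribution of moisture uniquely, with Lipschitz dependence on the data.

We then show that the unrestricted versions of these results are false, in the full class of solutions with deterministic temperature. The flow map cannot always be invertible. For a suitable smooth $Q^{sat}$, decreasing in time, there are data with no flow map at all. For the same $Q^{sat}$, no selection principle can give continuous dependence on the data.

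As in \cite{CCCNT}, we obtain solutions as limits of rearrangements of finitely many parcels, viewed as measures on paths. We use a different rearrangement, which fills the column from the bottom. Sorting of this kind is used in computing moist available potential energy, see Harris and Tailleux \cite{HT}, and a version working from the top appears in \cite{report}. We make no claim about convergence of the algorithm of \cite{CCCNT}.

The paper is arranged as follows. Section 2 states the problem. Section 3 describes the discrete solutions, and section 4 estimates them. In section 5 we introduce the selection principle and state the main theorems. Existence is proved in section 6, uniqueness and stability in section 7, and the counterexamples are given in section 8.

\section{Definition of the problem}

Let $Q=Q^{sat}$ be smooth on $\mathbb R^3$, with
\begin{equation}\label{mq}
\partial_\theta Q>0,\qquad \partial_zQ<0.
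\end{equation}
Put $S(\theta,z,t)=\theta+Q(\theta,z,t)$, and let $\Theta(\cdot,z,t)$ be the inverse of $S(\cdot,z,t)$. Then $\Theta(s,z,t)$ is strictly increasing in $s$ and in $z$. We write $s=\theta+q$ for the conserved quantity. The constraint $q\le Q$ becomes $s\le S(\theta,z,t)$, or equivalently $\theta\ge\Theta(s,z,t)$. A parcel is \emph{saturated} when equality holds. Monotone profiles are taken left continuous on $(0,1]$, and $|\cdot|$ also denotes Lebesgue measure.

\emph{Admissible data} consist of a bounded nondecreasing profile $\theta_0$ and the law of a random pair $(x,s)$, where the label $x$ is uniform on $(0,1)$, $s$ is bounded, and $\theta_0(x)\ge\Theta(s,x,0)$ almost surely. The data are \emph{deterministic} if $s=s_0(x)$, where $s_0=\theta_0+q_0$.

\begin{defn}\label{dsol}
A \emph{solution} consists of a bounded family of nondecreasing profiles $\theta\in C([0,T);L^1(0,1))$ starting from $\theta_0$, and a random parcel $(x,s,\gamma)$. Here $(x,s)$ has the prescribed law, and $\gamma:[0,T)\to[0,1]$ is left continuous, with $\gamma_0=x$ and variation bounded by a constant. We require the following.

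(i) Each $\gamma_t$ is uniform on $(0,1)$, and the law of $(x,s,\gamma_t)$ is narrowly continuous on $[0,T)$.

(ii) Almost surely, $\theta_t(\gamma_t)$ agrees for a.e.\ $t$ with a nondecreasing left continuous function $\hth_t$, and $\hth_t\ge\Theta(s,\gamma_t,t)$ on $(0,T)$.

(iii) Almost surely, with $E=\{t:\hth_t=\Theta(s,\gamma_t,t)\}$,
\begin{equation}\label{eq}
\partial_t\hth=\big[\partial_t\big(Q(\hth_t,\gamma_t,t)\big)\big]^-\lfloor E\qquad\text{as measures on }(0,T).
\end{equation}
For deterministic data, the solution is \emph{Lagrangian} if $\gamma_t=F_t(x)$ for a Borel map $F$.
\end{defn}

These are the measure valued solutions of \cite[Definition 5.4]{CCCNT} whose temperature marginal is a Dirac mass, with no particular values prescribed for the bounds. In a Lagrangian solution each $F_t$ preserves Lebesgue measure. The \emph{weak Lagrangian solutions} of \cite[Definition 2.2]{CCCNT} are Lagrangian solutions in which each $F_t$ is also a.e.\ invertible. Here the constraint $q\le Q$ is understood, and paths are normalized to be left continuous, as in the path space of \cite{CCCNT}.

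We put $\hth_0=\theta_0(x)$, and refer to probability as mass.

\begin{lem}\label{basic}
Every solution has the following properties.

(a) Almost surely, for all $t$, both $(z,c)=(\gamma_t,\hth_t)$ and $(z,c)=(\gamma_{t+},\hth_{t+})$ satisfy
\begin{equation}\label{rank}
|\{\theta_t<c\}|\le z\le|\{\theta_t\le c\}|.
\end{equation}
For each fixed $t$, $\hth_{t+}=\hth_t=\theta_t(\gamma_t)$ almost surely. This part does not use \eqref{eq}.

(b) Almost surely, for a.e.\ $c\in(\hth_0,\hth_{T-})$, the parcel is saturated at the time $\tau_c=\max\{t:\hth_t\le c\}$. If $\hth$ jumps at $t$, then $\hth_{t+}=\Theta(s,\gamma_{t+},t)$.
\end{lem}

\begin{proof}
Since $\theta$ is continuous in $L^1$, the set of $(t,z,c)$ satisfying \eqref{rank} is closed. It contains $(t,\gamma_t,\hth_t)$ for a.e.\ $t$, and hence all one-sided limits. At a point $z\in(0,1)$ where $\theta_t$ is continuous, \eqref{rank} forces $c=\theta_t(z)$. Both $\gamma_t$ and $\gamma_{t+}$ are uniform, so for $t>0$ the variables $\hth_t\le\hth_{t+}$ have the same law and must coincide. At $t=0$ we have $\gamma_{0+}=x$ by (i). This proves (a).

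The map $c\mapsto\tau_c$ pushes Lebesgue measure forward to $\partial_t\hth$, which is concentrated on $E$. At a jump of $\hth$, \eqref{eq} says that $t\in E$ and that $\hth+Q$ does not jump. This proves (b).
\end{proof}

Fix a bound $M$ for $|s|$ and $|\theta_0|$, and let $B\ge M$ bound $|\Theta|$ on $[-M,M]\times[0,1]\times[0,T]$. Let $\kappa$ be the maximum of $|\partial_zQ|$ on $K=[-B,B]\times[0,1]\times[0,T]$, and put
$$
w(t)=\max_{|s|\le M,\ 0\le z\le1}\Big(\frac{\partial_t\Theta}{\partial_z\Theta}(s,z,t)\Big)^+,\qquad W(t)=\int_0^tw(r)\,dr .
$$
Along a path which sinks with speed $w$, the value of $\Theta$ does not increase. Hence, for $t_1\le t_2$ and $y,z\in[0,1]$,
\begin{equation}\label{sink}
\Theta(s,y,t_2)\le\Theta(s,z,t_1)\qquad\text{if }z\ge y+W(t_2)-W(t_1).
\end{equation}
Constants $C$ depend only on $M$, $T$ and $Q$.

\section{Solution of the discrete problem}

Let $z_j=j/n$ and $\delta t=T/\lceil\sqrt n\,\rceil$. Thus the time step is much larger than the parcel size, whereas the two are comparable in \cite{CCCNT}. There are $n$ parcels. Parcel $i$ has a fixed value $s_i\in[-M,M]$. At time $k\delta t$ it has temperature $\theta_i^k\in[-B,B]$ and height $\gamma_i^k$, where $\gamma_i^0=z_i$. Each $z_j$ is occupied by exactly one parcel. The configuration is \emph{admissible} if the temperature is nondecreasing with height and $\theta_i^k\ge\Theta(s_i,\gamma_i^k,k\delta t)$ for all $i$.

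Given an admissible configuration at time $k\delta t$, put
$$
f_j(i)=\max\{\theta_i^k,\ \Theta(s_i,z_j,(k+1)\delta t)\}.
$$
For $j=1,\dots,n$ in turn, choose among the parcels not yet placed one which minimizes $f_j$. In case of a tie, take the one that was lowest at time $k\delta t$. Place this parcel $i$ at $z_j$ and give it temperature $f_j(i)$. We say that $i$ \emph{overtakes} $l$ in this step if $\gamma_i^k<\gamma_l^k$ and $\gamma_i^{k+1}>\gamma_l^{k+1}$.

\begin{lem}\label{step}
The new configuration is admissible, and
\begin{equation}\label{dmax}
\theta_i^{k+1}=\max\{\theta_i^k,\ \Theta(s_i,\gamma_i^{k+1},(k+1)\delta t)\}.
\end{equation}
If $i$ overtakes $l$, then
\begin{equation}\label{dover}
\Theta(s_i,\gamma_l^{k+1},(k+1)\delta t)>\theta_l^{k+1},\qquad s_i>s_l,\qquad s_i>S(\theta_i^k,\gamma_i^k,(k+1)\delta t).
\end{equation}
\end{lem}

\begin{proof}
As $j$ increases, $f_j$ increases and the set of available parcels shrinks. So the successive minima are nondecreasing, and the first two assertions follow.

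Suppose that $i$ overtakes $l$, and let $\gamma_l^{k+1}=z_j$. The rule for ties gives $f_j(i)>f_j(l)\ge\theta_l^k\ge\theta_i^k$. Therefore
$$
\Theta(s_i,z_j,(k+1)\delta t)=f_j(i)>f_j(l)\ge\Theta(s_l,z_j,(k+1)\delta t),
$$
which gives the first two inequalities in \eqref{dover}. For the third, take $l$ to be the first parcel placed among those which were above $i$. All parcels placed before it were below $i$, so $z_j\le\gamma_i^k$. Hence $\Theta(s_i,\gamma_i^k,(k+1)\delta t)>\theta_i^k$.
\end{proof}

The inequality $s_i>s_l$ is the counterpart of \cite[Lemma 3.5]{CCCNT}.

\section{Estimates on the discrete solution}

Write $\theta^k(z)$ for the temperature at height $z_j$ and time $k\delta t$ when $z\in(z_{j-1},z_j]$, and put
$$
\Delta_k=\frac1n\Big\lceil n\big(W((k+1)\delta t)-W(k\delta t)\big)\Big\rceil .
$$

\begin{thm}\label{est}
(i) $\gamma_i^{k+1}\ge\gamma_i^k-\Delta_k$ for all $i$ and $k$.

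(ii) $\theta^{k+1}(z)\le\theta^k(z+\Delta_k)$ for $0<z\le1-\Delta_k$.

(iii) Let $i<l<p$. If at some time parcel $l$ lies above both $i$ and $p$, then
$$
s_i-s_l\le\kappa\,(l-i)/n+C\delta t .
$$
\end{thm}

\begin{proof}
Let $L=n\Delta_k$. We show by induction on $j$ that the parcel placed at $z_j$ comes from a height at most $z_{j+L}$. This is clear if $j+L>n$. Otherwise the parcel $i$ which was at $z_{j+L}$ is still available, by the induction hypothesis. By \eqref{sink} and admissibility, $f_j(i)=\theta_i^k$. Every parcel $l$ which was above it has $f_j(l)\ge\theta_i^k$, and so is not chosen. This proves (i). It also shows that the minimum of $f_j$ is at most $\theta_i^k$, which is (ii).

In (iii) we may assume $s_i>s_l$. Then $l$ never overtakes $i$, so $i$ has been below $l$ up to the time in question. Let the step from $k\delta t$ to $(k+1)\delta t$ be the first in which $l$ overtakes any parcel. At time $k\delta t$ all parcels below $l$ have index less than $l$, and $i$ is one of them. Let $i_*$ be the highest of those with index at most $i$. Either $i_*=i$ or $i_*$ has overtaken $i$, so $s_{i_*}\ge s_i$. The parcels between $i_*$ and $l$ have indices in $(i,l)$, so $\gamma_l^k-\gamma_{i_*}^k\le(l-i)/n$. Using admissibility, we obtain
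$$
s_i\le s_{i_*}\le S(\theta_l^k,\gamma_{i_*}^k,k\delta t)\le S(\theta_l^k,\gamma_l^k,(k+1)\delta t)+\kappa\,\frac{l-i}n+C\delta t .
$$
The first term on the right is less than $s_l$, by \eqref{dover}.
\end{proof}

\section{Definition of buoyant solution}

The following definition records what survives of these estimates in the limit. From now on $(x',s',\gamma')$ denotes an independent copy of $(x,s,\gamma)$.

\begin{defn}\label{dbuoy}
A \emph{buoyant solution} consists of nondecreasing profiles $\theta_t$, $0\le t<T$, and a random parcel $(x,s,\gamma)$ with the given initial data, where $\gamma$ is left continuous and $\gamma_0=x$, such that the following hold for all $t$ and all $t_1<t_2$ in $[0,T)$.

(B1) $\gamma_t$ is uniform, and almost surely $\gamma+W$ is nondecreasing.

(B2) Almost surely $\theta_t(\gamma_t)=\hth_t$, where $\hth_t=\max\{\theta_0(x),\sup_{r\le t}\Theta(s,\gamma_r,r)\}$.

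(B3) $\theta_{t_2}(z)\le\theta_{t_1}(z+W(t_2)-W(t_1))$ whenever both arguments lie in $(0,1]$.

(B4) Almost surely on the event $\{\gamma_{t_1}<\gamma'_{t_1},\ \gamma_{t_2}>\gamma'_{t_2}\}$,
$$
s>s'\qquad\text{and}\qquad\sup_{t_1\le r\le t_2}\Theta(s,\gamma'_r,r)\ge\hth'_{t_1}.
$$
\end{defn}

Conditions (B1) and (B3) say that neither parcels nor levels of constant $\theta$ sink faster than $w$. Formally (B3) reads $\partial_t\theta\le w\,\partial_z\theta$, a one-sided bound in the spirit of Oleinik's entropy condition. Condition (B4) says that a parcel passes another only if it would be buoyant at the level of the other.

\begin{prop}\label{issol}
A buoyant solution is a solution. For $t_1<t_2$ it satisfies
\begin{equation}\label{lip}
\begin{split}
\mathbb E|\gamma_{t_2}-\gamma_{t_1}|&\le2\big(W(t_2)-W(t_1)\big),\\
\|\theta_{t_2}-\theta_{t_1}\|_{L^1}&\le2B\big(W(t_2)-W(t_1)\big).
\end{split}
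\end{equation}
Moreover, almost surely, for all $t$,
\begin{equation}\label{jump}
\Theta(s,z,t)\ge\theta_t(z)\qquad\text{for }\gamma_t<z\le\gamma_{t+}.
\end{equation}
\end{prop}

\begin{proof}
The increment $\gamma_{t_2}-\gamma_{t_1}$ has mean zero and is at least $W(t_1)-W(t_2)$. This gives the first estimate. By (B2), $\theta_t$ is the quantile function of $\hth_t$, so $|\theta_t|\le B$ and $\theta_{t_1}\le\theta_{t_2}$. Integrating (B3) gives the second estimate. The variation of $\gamma$ is at most $1+2W(T)$, its jumps are upward, and at each fixed time it is almost surely continuous. Points (i) and (ii) of Definition \ref{dsol} follow, so Lemma \ref{basic}(a) applies.

Fix a parcel for which (B4) holds for all rational $t_1<t_2$ and almost every second parcel, and let $t$ be one of its jump times. Almost every second parcel is continuous at $t$ and has $\hth'_t=\theta_t(\gamma'_t)$. If $\gamma_t<\gamma'_t<\gamma_{t+}$, we let $t_1\uparrow t$ and $t_2\downarrow t$ in (B4) and obtain $\Theta(s,\gamma'_t,t)\ge\theta_t(\gamma'_t)$. Since $\gamma'_t$ is uniform and $\theta_t$ is left continuous, \eqref{jump} follows.

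It remains to prove \eqref{eq}. Put $D_t=S(\hth_t,\gamma_t,t)-s\ge0$, so that $E=\{D=0\}$. If $\gamma$ is continuous at $t$, so are $\hth$ and $D$. If $\gamma$ jumps at $t$, then \eqref{jump} and \eqref{rank} give $\Theta(s,\gamma_t,t)\ge\theta_t(\gamma_t+)\ge\hth_t$. Thus $D_t=0$, and the formula for $\hth$ gives $D_{t+}=0$. Hence $D$ is a continuous function of bounded variation. The derivative of such a function vanishes on each level set \cite[Proposition 3.92]{AFP}, so $\partial_t\hth=-\partial_t(Q(\hth_t,\gamma_t,t))$ on $E$. On the open set $\{D>0\}$ the running maximum $\hth$ is locally constant. Since $\partial_t\hth\ge0$, this proves \eqref{eq}.
\end{proof}

We can now state the main results. The \emph{splitting set} of a solution is the set of labels $x$ for which the conditional law of $\gamma$ given $x$ is not a Dirac mass. A solution with deterministic data is Lagrangian exactly when this set is null.

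\begin{thm}\label{exist}
For every $Q$ satisfying \eqref{mq} and all admissible data there is a buoyant solution. For deterministic data it can be chosen so that its splitting set is, up to a null set, a countable union of measurable sets on each of which
\begin{equation}\label{slope}
-\kappa\le\frac{s_0(x_2)-s_0(x_1)}{x_2-x_1}<0\qquad\text{for all }x_1<x_2 .
\end{equation}
\end{thm}

\begin{cor}\label{flow}
Deterministic data have a Lagrangian buoyant solution in each of the following cases.

(a) The set where $s_0$ has an approximate derivative lying in $[-\kappa,0]$ is null.

(b) $s_0$ is nondecreasing on each set of a countable measurable partition of $(0,1)$.

(c) $\theta_0$ is given, and $s_0$ belongs to a certain dense $G_\delta$ subset of the admissible functions in $C([0,1])$.
\end{cor}

We say that the column is \emph{lifted} if
\begin{equation}\label{lift}
Q(\theta,z,t)=Q_0(\theta,z+a(t)),\qquad a(0)=0,\quad \dot a\ge0 .
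\end{equation}
The saturation law used in \cite[(3.9)]{report} has this form. The \emph{state} of the column at time $t$ consists of $\theta_t$ and the function $\Phi_t(z,k)=\PP(\gamma_t<z,\ s\le k)$. Together they determine the distribution of $q$ at almost every height.

\begin{thm}\label{stab}
Assume \eqref{lift}, and consider two buoyant solutions with data bounded by $M$. Suppose that the two sets of data can be realized with the same label $x$ so that
\begin{equation}\label{close}
\PP\big(|\theta_0^1(x)-\theta_0^2(x)|>d\ \text{ or }\ |s^1-s^2|>d\big)\le d .
\end{equation}
Then for all $t$, $z$ and $k$,
$$
\|\theta_t^1-\theta_t^2\|_{L^1}\le Cd,\qquad\Phi^1_t(z,k)\le\Phi^2_t(z,k+d)+Cd .
$$
In particular the state of a buoyant solution is determined by its data. The states of the discrete solutions constructed in section 6 converge to it along the whole sequence.
\end{thm}

The last theorem concerns all solutions in the sense of Definition \ref{dsol}, buoyant or not.

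\begin{thm}\label{counter}
(i) For $Q=\theta-2z-2t$ there are piecewise affine deterministic data which have a Lagrangian solution, but have no weak Lagrangian solution on any time interval.

Moreover, there is a smooth $Q$ satisfying \eqref{mq} and $\partial_tQ<0$ for which the following hold.

(ii) Some deterministic data, with $\theta_0$ Lipschitz and strictly increasing, have no Lagrangian solution on any time interval.

(iii) There are deterministic data $(\theta_0,q_0^\nu)$ converging uniformly to admissible data, and numbers $t,c>0$, such that $\|\theta_t^\nu-\theta_t^{\nu+1}\|_{L^1}\ge c$ for all $\nu$, whichever solutions are chosen.
\end{thm}

\section{Existence of buoyant solutions}

\subsection{Discretizing the initial data}
Take independent samples from the law of $(x,s)$. Almost surely they all satisfy the initial constraint, the empirical laws of $(x,s,\theta_0(x))$ converge, and the empirical frequency of each atom of the law of $s$ converges to its mass. Fix such a realization. Number the first $n$ samples so that $x_1\le\dots\le x_n$. Then $e_n=\max_i|x_i-z_i|\to0$. The temperatures
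$$
\theta_i^0=\min\{B,\ \theta_0(x_i)+e_n\max\partial_z\Theta\}
$$
define an admissible configuration, to which we apply section 3.

Choose $i$ uniformly at random. Put $x^n=z_i$ and $s^n=s_i$. For $k\delta t\le t<(k+1)\delta t$ put $\gamma_t^n=\gamma_i^k$, $\hth_t^n=\theta_i^k$, $\theta_t^n=\theta^k$ and $W^n(t)=\sum_{l<k}\Delta_l$. There are only $O(\sqrt n)$ steps, so $W^n\to W$ uniformly.

\subsection{Passage to the limit}
By Theorem \ref{est}(i) the functions $u^n=\gamma^n+W^n$ are nondecreasing and uniformly bounded, so they lie in a compact subset of $L^1(0,T)$. We pass to a subsequence and use Skorokhod's representation theorem. We may then assume that almost surely
$$
(x^n,s^n,\hth_0^n,u^n)\to(x,s,\theta_0(x),u).
$$
Take $u$ left continuous on $(0,T)$, put $u_0=x$, and let $\gamma=u-W$. Then $u$ is nondecreasing, and $\gamma_t^n\to\gamma_t$ wherever $u$ is continuous. So $\gamma_t$ is uniform for a.e.\ $t$, and one-sided limits show that $\gamma_t$ and $\gamma_{t+}$ are uniform for every $t$. This proves (B1). Since $\gamma_t\le\gamma_{t+}$, they are equal almost surely. Hence $\gamma_t^n\to\gamma_t$ almost surely for each fixed $t$.

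Suppose that this convergence holds at $t_2$, let $t_1<t_2$, and let $\alpha_n\to\alpha$ be real numbers. We claim that
\begin{equation}\label{sup}
\max_{t_1<k\delta t\le t_2}\Theta(\alpha_n,\gamma^n_{k\delta t},k\delta t)\to\sup_{t_1\le r\le t_2}\Theta(\alpha,\gamma_r,r).
\end{equation}
The supremum may be taken over continuity points in $(t_1,t_2)$, which gives the lower bound. For the upper bound let $r_n\in(t_1,t_2]$ tend to $r$. By monotonicity of $u^n$, the upper limit of $\gamma^n_{r_n}$ is at most $\gamma_{r+}$ if $r<t_2$, and at most $\gamma_{t_2}$ if $r=t_2$. This proves the claim.

By \eqref{dmax} and \eqref{sup}, $\hth_t^n\to\hth_t$ almost surely, with $\hth_t$ as in (B2). Let $\theta_t$ be the quantile function of $\hth_t$. The profile $\theta_t^n$ is the quantile function of $\hth_t^n$, so $\theta_t^n(y_n)\to\theta_t(y)$ whenever $y_n\to y\in(0,1)$ and $\theta_t$ is continuous at $y$. The identity $\hth_t^n=\theta_t^n(\gamma_t^n)$ now gives (B2). Iterating Theorem \ref{est}(ii) gives (B3) for a.e.\ $z$, and left continuity gives it for all $z$.

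On the event in (B4), for all large $n$, the first discrete parcel overtakes the second in a step ending in $(t_1,t_2]$. By \eqref{dover} and \eqref{sup} we obtain the second inequality in (B4), and $s^n>(s')^n$ for all large $n$. Hence $s\ge s'$. Almost surely, equality can occur only at an atom $\alpha$ of the law of $s$. Since $s^n\to s$ and $\PP(s^n=\alpha)\to\PP(s=\alpha)$, we have $\PP(s=\alpha,\ s^n\ne\alpha)\to0$. So equality has probability zero on this event, and the limit is a buoyant solution.

\begin{rem}
In \cite{CCCNT} the profile $\theta_0$ may itself be random. In that case we condition on it, and generate the samples as Borel functions of $\theta_0$ and of one sequence of uniform variables. By Fubini's theorem a single realization of the sequence serves for almost every $\theta_0$. The laws of $(x^n,s^n,\hth^n_0,u^n)$ are then Borel functions of $\theta_0$ with values in a compact metric space, so a cluster point can be selected measurably. The mixture of the resulting solutions is a measure valued solution whose temperature history is a function of $\theta_0$. Thus Theorem \ref{exist} covers all the data of \cite[Theorem 5.1]{CCCNT}.
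\end{rem}

\subsection{The splitting set}
Let $s=s_0(x)$, and let $\PP_x$ be the conditional law given $x$. By left continuity, the splitting set is the union over rational $t$ and $y$ of the sets
$$
\Lambda=\{x:\ \PP_x(\gamma_t<y)>0,\ \PP_x(\gamma_t>y)>0\}.
$$
Fix one of them. Independent parcels with labels $x_1<x_2$ in $\Lambda$ are in reversed order at time $t$ with positive probability. By (B4), $s_0(x_1)>s_0(x_2)$ for almost every such pair.

Next, Theorem \ref{est}(iii) passes to the limit for three independent parcels. Almost surely, if their labels satisfy $x_1<x_2<x_3$ and the second is strictly the highest at time $t$, then
$$
s_0(x_1)-s_0(x_2)\le\kappa(x_2-x_1).
$$
For labels in $\Lambda$ this configuration has positive probability. Also $|\Lambda\cap(x_2,1)|>0$ for a.e.\ $x_2\in\Lambda$. So \eqref{slope} holds for almost every pair in $\Lambda$.

Keep only the density points of $\Lambda$ at which $s_0$ is approximately continuous. Then \eqref{slope} holds for all remaining pairs, with $\le0$ in place of $<0$. If $s_0(x_1)=s_0(x_2)$ for such a pair, then $s_0$ is a.e.\ constant on $\Lambda\cap(x_1,x_2)$. This set has positive measure, which contradicts the strict inequality for almost every pair. Theorem \ref{exist} is proved.

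\begin{proof}[Proof of Corollary \ref{flow}]
On a set satisfying \eqref{slope}, $s_0$ agrees with a Lipschitz function, and so has an approximate derivative in $[-\kappa,0]$ almost everywhere. This gives (a). Such a set meets any set on which $s_0$ is nondecreasing in at most one point, which gives (b).

For (c), let $O_N$ consist of the admissible continuous functions which agree with no $N$-Lipschitz function on a set of measure at least $1/N$. Its complement is closed by the Arzel\`a--Ascoli theorem. Every admissible function is a uniform limit from below of piecewise affine functions whose slopes all exceed $N$ in modulus, and these lie in $O_N$. By Baire's theorem $\bigcap_NO_N$ is a dense $G_\delta$ set. For $s_0$ in it, every set satisfying \eqref{slope} is null.
\end{proof}

\section{Uniqueness and stability for a lifted column}

Assume \eqref{lift}. Then $W=a$, and $\Theta(s,z,t)=\vartheta(s,z+a(t))$ for a function $\vartheta$ increasing in both variables. By (B1) the altitude $Y_t=\gamma_t+a(t)$ is nondecreasing, so
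\begin{equation}\label{alt}
\hth_t=\max\{\theta_0(x),\vartheta(s,Y_t)\}.
\end{equation}
We use this to describe the state at a given time without reference to earlier times.

\subsection{The state at a fixed time}
Fix $t>0$. Put $X(0)=0$, and for $0<y\le1$ put
$$
\sigma(y)=S(\theta_t(y),y,t),\qquad X(y)=\max\Big\{|\{\theta_0<\theta_t(y)\}|,\ \operatorname*{ess\,sup}_{\{\gamma_t<y\}}x\Big\}.
$$
The function $X$ is nondecreasing. Since $\theta_t$ is nondecreasing,
\begin{equation}\label{semi}
\sigma(v)\le\sigma(y)+\kappa(y-v)\qquad\text{for }v\le y .
\end{equation}

\begin{lem}\label{quad}
Let $0<y\le1$.

(a) $\theta_0\le\theta_t(y)$ on $(0,X(y))$, and $\theta_0\ge\theta_t(y)$ on $(X(y),1)$.

(b) Almost surely $s\le\sigma(\gamma_t)$, and $\gamma_t<y$ implies $x<X(y)$.

(c) Almost surely, $x<X(y)$ and $s<\sigma(y)$ together imply $\gamma_t<y$.

(d) $\Phi_t(y,k)=\inf_{0\le v\le y}\big\{\PP(x<X(v),\ s\le k)+y-v\big\}$.
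\end{lem}

\begin{proof}
Parts (a) and (b) follow from the definitions, the constraint, and $\theta_0(x)\le\theta_t(\gamma_t)$.

For (c) we first show that, almost surely on $\{\gamma_t>y\}$,
\begin{equation}\label{block}
\theta_t(y)\le\max\{\theta_0(x),\Theta(s,y,t)\}.
\end{equation}
Put $\bar y=y+a(t)<Y_t$. If $\bar y\le x$, then (B3) gives $\theta_t(y)\le\theta_0(\bar y)\le\theta_0(x)$. Otherwise there is $r<t$ with $Y_r\le\bar y\le Y_{r+}$. Let $z=\bar y-a(r)\in[\gamma_r,\gamma_{r+}]$. By (B3), $\theta_t(y)\le\theta_r(z)$. If $z=\gamma_r$, then $\theta_r(z)\le\hth_r=\max\{\theta_0(x),\vartheta(s,\bar y)\}$ by \eqref{rank} and \eqref{alt}. If $z>\gamma_r$, then $\theta_r(z)\le\vartheta(s,\bar y)$ by \eqref{jump}. This proves \eqref{block}.

Now consider a parcel with $\gamma_t>y$, $x<X(y)$ and $s<\sigma(y)$. The last condition means $\Theta(s,y,t)<\theta_t(y)$, so \eqref{block} gives $\theta_0(x)\ge\theta_t(y)$. Therefore $x$ is less than the essential supremum in the definition of $X(y)$. With positive probability a second parcel has $x'>x$ and $\gamma'_t<y$. By (B4) on $[0,t]$,
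$$
\theta_t(y)\le\theta_0(x')\le\sup_{r\le t}\vartheta(s,Y'_r)\le\Theta(s,y,t)<\theta_t(y).
$$
This contradiction proves (c).

In (d), the inequality $\le$ follows from (b). For the converse, let $u$ be the supremum of the $v\le y$ with $\sigma(v)>k$, or $u=0$ if there are none. By (b), $\Phi_t(y,k)=\Phi_t(u,k)+y-u$, which settles the case $u=0$. If $\sigma(v)>k$, then $\Phi_t(v,k)\ge\PP(x<X(v),\ s\le k)$ by (c). Let $v\to u$ through such values.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}
Realize both solutions on one probability space, so that they have the same label $x$ and \eqref{close} holds. Let $X_i$ and $\sigma_i$ be the functions above for solution $i$. Put
$$
\kappa_0=\min_K|\partial_zQ|,\quad L=\max_K\partial_\theta S,\quad \eps=\frac{2(L+1+\kappa)}{\kappa_0}\,d,\quad\eta=\frac{\kappa_0\eps}{2\kappa}.
$$
We may assume $0<\eps<1$. Then $d<\eta<\eps$. Let $G$ be the complement of the event in \eqref{close}, and define the continuous nondecreasing functions
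$$
m(\xi)=\PP(G,\ x<\xi),\qquad\psi(v)=(1-\eps)\,\PP(G,\ \gamma_t^2<v)-\eps .
$$
With $h=d+2\eps$ we have $v-h\le\psi(v)\le v-\eps$. Call $v\in(0,1]$ \emph{bad} if $y=\psi(v)$ is positive and
\begin{equation}\label{bad}
m(X_1(y))>m(X_2(v))\qquad\text{or}\qquad\theta_t^1(y)>\theta_t^2(v)+d .
\end{equation}
We will show that there are no bad points.

A bad point satisfies both
\begin{equation}\label{bad2}
m(X_1(y))\ge m(X_2(v))\qquad\text{and}\qquad\theta_t^1(y)\ge\theta_t^2(v)-d .
\end{equation}
Indeed, if the two values of $m$ differ, there is a label strictly between $X_1(y)$ and $X_2(v)$ at which $|\theta_0^1-\theta_0^2|\le d$. By Lemma \ref{quad}(a), this gives $\theta_t^1(y)\ge\theta_t^2(v)-d$ when $m(X_1(y))$ is the larger value, and $\theta_t^1(y)\le\theta_t^2(v)+d$ when it is the smaller. Either alternative in \eqref{bad} therefore implies \eqref{bad2}.

Suppose that bad points exist. Choose one, $v$, which exceeds their infimum by less than $\eta$. Let $y=\psi(v)$ and $k=\sigma_2(v)+\kappa_0\eps/2$. By \eqref{bad2} and $y\le v-\eps$,
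\begin{equation}\label{gap}
\sigma_1(y)\ge\sigma_2(v)+\kappa_0\eps-Ld>k+d .
\end{equation}
Let $u$ be the supremum of the $\bar v\le v$ with $\sigma_2(\bar v)>k$, or $u=0$ if there are none. By \eqref{semi}, and because $v>\eps$, we have $u\le v-\eta$. So no point of $(0,u]$ is bad. The event
$$
D=G\cap\{u<\gamma_t^2<v\}
$$
has probability at least $\eta-d>0$. We now locate its parcels in the first solution. All statements hold almost surely on $D$.

By Lemma \ref{quad}(b), $s^2\le k$ and $x<X_2(v)$. Hence $s^1<\sigma_1(y)$ by \eqref{gap}, and $x<X_1(y)$ by \eqref{bad2}. Lemma \ref{quad}(c) gives $\gamma_t^1<\psi(v)$.

We also have $\gamma_t^1\ge\psi(u)$. This is trivial if $\psi(u)\le0$. Otherwise take $\bar v\le u$ with $\sigma_2(\bar v)>k$ and $\psi(\bar v)>0$. Since $s^2<\sigma_2(\bar v)$ and $\gamma_t^2>\bar v$, Lemma \ref{quad}(c) gives $x\ge X_2(\bar v)$. Since $\bar v$ is not bad, it follows that $x\ge X_1(\psi(\bar v))$. Then Lemma \ref{quad}(b) gives $\gamma_t^1\ge\psi(\bar v)$, and we let $\bar v\to u$.

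As $\gamma_t^1$ is uniform, we conclude that
$$
\PP(D)\le\psi(v)-\psi(u)=(1-\eps)\PP(D),
$$
which is impossible.

Thus there are no bad points, and for $h<v\le1$,
$$
\theta_t^1(v-h)\le\theta_t^2(v)+d,\qquad X_1(v-h)\le X_2(v)+d .
$$
The first inequality gives $\int(\theta_t^1-\theta_t^2)^+\le d+2Bh$, and we may exchange the two solutions. Using the second inequality in Lemma \ref{quad}(d), with $(v-h)^+$ as the competitor for the first solution, we obtain
$$
\Phi_t^1(z,k)\le\Phi_t^2(z,k+d)+2d+h .
$$
For equal data we let $d\to0$. Finally, by section 6 every subsequence of the discrete solutions has a further subsequence converging to a buoyant solution. Hence, along the whole sequence, $\theta_t^n\to\theta_t$ in $L^1$ and $(s^n,\gamma_t^n)\to(s,\gamma_t)$ in law. \qed

\begin{exa}\label{ex}
Let $Q=\theta-2z-2t$, so that $\Theta=s/2+z+t$, $\kappa=2$ and $w=1$. For $0<\beta<1$ take $\theta_0\equiv1-\beta$, $s_0(x)=-2\beta x$ and $T=1-\beta$. Let parcel $x$ rest until it saturates, at time $(1-\beta)(1-x)$. It then jumps to $z=1$ with probability $1-\beta$, and in either case it afterwards sinks with unit speed.

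Put $x_t=1-t/(1-\beta)$. At time $t$ the resting parcels fill $(0,x_t)$, the moving parcels which did not jump fill $(x_t,1-t)$, and the others fill $(1-t,1)$, all with density one. The temperature is
$$
\theta_t(z)=1-\beta+\frac{(z+t-1)^+}{1-\beta}.
$$
A jumping parcel passes only saturated parcels with smaller $s$. So this is a buoyant solution. Since $s_0$ is injective, Theorem \ref{stab} shows that no buoyant solution with these data is Lagrangian. Thus splitting occurs for every slope in $(-\kappa,0)$, and the interval in \eqref{slope} cannot be shortened.

Suppose instead that every parcel jumps, and then sinks with speed $1/(1-\beta)$. This gives a weak Lagrangian solution with the same data and a different temperature, with $F_t(x)=1+x_t-x$ for $x>x_t$. So uniqueness fails without a selection principle.
\end{exa}

\section{Counterexamples}

In this section we prove Theorem \ref{counter}. Adding one constant to both $Q$ and $q_0$ does not change the problem, so we need not keep them positive. A \emph{dry} parcel is one with $s=-10$. In our examples such a parcel is never saturated, so it keeps its initial temperature. We write $A(c)$ for the mass of dry parcels with temperature at most $c$. This function will be continuous. The other parcels are called \emph{moist}. By Lemma \ref{basic}(a),
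$$
R_t=\gamma_t-A(\hth_t)
$$
is the mass of moist parcels lying below the given parcel.

\subsection{The flow map need not be invertible}
Let $Q=\theta-2z-2t$, $T\le1$ and $\theta_0(x)=3x$. Put $s_0(x)=4x$ for $x<1/2$, and let the other parcels be dry. A Lagrangian solution exists by Corollary \ref{flow}(b).

Consider any solution. For a moist parcel put $v_t=\hth_t-A(\hth_t)-t$. The function $c-A(c)$ is strictly increasing. The constraint reads $v\ge2x+R$, with equality at saturation. By \eqref{rank}, the values $(v,R)$ at $t$ and at $t+$ satisfy
\begin{equation}\label{rank2}
\PP(x'<\tfrac12,\ v'_t<v)\le R\le\PP(x'<\tfrac12,\ v'_t\le v).
\end{equation}
Let $d$ be the least constant such that almost every moist parcel has $v_t\le3x+d$ for all $t$. Since $v_0=3x$, we have $d\ge0$.

The first inequality in \eqref{rank2} gives $R\ge\min\{(v-d)/3,1/2\}$. With the constraint this yields $R\ge x-d/2$, and hence $v\ge3x-d/2$. The second inequality in \eqref{rank2} then gives $R\le(v+d/2)/3$. At saturation $v=2x+R$, so $v\le3x+d/4$.

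By Lemma \ref{basic}(b), almost every $c\in(\hth_0,\hth_t)$ is at most the temperature of a saturated state of the parcel at $\tau_c$ or $\tau_c+$, where $\tau_c<t$. Hence $v_t\le3x+d/4$ at all times, and $d=0$.

So $v_t=3x$ and $R_t=x$. As $A(c)=c/3-1/2$ on $[3/2,3]$, we find
$$
\gamma_t=\frac{5x}2+\frac t2-\frac34\qquad\text{for }\frac12-\frac t3<x<\frac12 .
$$
An invertible measure preserving map cannot stretch an interval. This proves (i).

\subsection{A column with infinitely many moist blocks}
For (ii) and (iii) we place small blocks of moist air at temperatures accumulating at $0$ from above. Each block will respond only to the mass of moist air remaining below it.

Let $b=1/10$ and $T\le b$. Let $k_0=3n_0$, where $n_0$ is a sufficiently large integer. For $k\ge k_0-1$ put $\eps_k=e^{-\sqrt k}$ and $J_k=(\frac1{k+1},\frac1k]$. Divide $J_k$ into five equal parts, and let $I_k$ be the closed middle one. By rescaling a fixed bump function, choose a smooth $0\le\chi_k\le1$ which equals $1$ on $I_k$ and is supported in the three middle parts. Put $I_\infty=[-2b,-b]$ and $c_*=1/(k_0-1)$.

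Let $\varphi$ be the continuous function which equals $2b$ on $I_\infty$, rises affinely to $4b$ on $[-b,0]$, rises affinely by $4\eps_k$ on the lowest fifth of each $J_k$, and is constant on the remaining intervals. Let $\varphi_k$ be its value on $I_k$. For $k=3n+i\ge k_0$, with $i\in\{0,1,2\}$, put
$$
T_k=\frac1{3n+2-i},\qquad p_k(t)=\eps_k(t-T_k)^2,\qquad e_k=\frac{p_k}{1+p_k}.
$$
Let $\omega(z,t)$ be smooth, compactly supported and equal to $1$ on $[0,1]^2$. Define
\begin{equation}\label{Qex}
\begin{split}
Q&=\theta-2z-2t+2V,\\
V&=\omega(z,t)\sum_{k\ge k_0}\chi_k(\theta)\,p_k(t)\,\big(1-(z+t-\theta-\varphi_k-b)\big).
\end{split}
\end{equation}
Each derivative of the $k$th term is bounded by $\eps_k$ times a polynomial in $k$. So $V$ is smooth, and $|\nabla V|\le1/4$ for large $n_0$. Hence \eqref{mq} holds and $\partial_tQ<0$. For $\theta\in J_k$, $z\in[0,1]$ and $t\in[0,b]$, the last factor in \eqref{Qex} lies in $(0,2)$, and $0\le V\le2\eps_k$.

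The moist parcels form blocks indexed by $k\ge k_0$ and by $k=\infty$. Block $\infty$ has mass $\ell_\infty=b$ and $s=-6b$. Block $k=3n+i$ has mass $\ell_k\in\{0,2^{-n}\}$, and its parcels have
$$
s=-2(\varphi_k+b+\xi),\qquad0<\xi\le7\cdot2^{-n}.
$$
The masses $\ell_k$ and the function $\xi=\xi(x)$ will be specified later. The initial temperatures of block $k$ are distributed without atoms on a compact null set in the interior of $I_k$. For the dry parcels we take $A(c)=c+\varphi(c)$ on $[-2b,\bar c]$, where $\bar c>c_*$ is chosen to make the total mass $1$.

Let $\theta_0$ be the quantile function of the whole temperature distribution. It is Lipschitz and strictly increasing. The distributions of the blocks and of the dry air are mutually singular, so the label of a parcel determines to which of them it belongs. The data are therefore deterministic.

Call $[T_k-k^{-3},T_k+k^{-3}]$ the \emph{window} of block $k$. For large $n_0$ the windows are disjoint and lie in $(0,b/2)$, we have $\xi<\eps_k$, and
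\begin{equation}\label{window}
e_k(t)>2\sum_{k\le j<\infty}\ell_j\qquad\text{if }|t-T_k|\ge k^{-3}.
\end{equation}

A moist parcel is \emph{present} at time $t$ if $\hth_t\le c_*$. Let $m_k(t)$ be the present mass of block $k$. Put $N_k=\sum_{k<j<\infty}m_j$ and $N_\infty=0$. These functions are nonincreasing and left continuous. For a parcel of block $k$, let $\rho_t$ be the mass of parcels of the same block lying below it. At each fixed time, $\rho_t$ maps the present part of the block onto Lebesgue measure on $(0,m_k(t))$. Finally put
$$
h_\infty(t)=b-t,\qquad h_k(t,\xi)=\frac{\xi+p_k(t)}{1+p_k(t)}=\xi+e_k(t)(1-\xi).
$$

\begin{lem}\label{blocks}
The data are admissible. Every solution has the following properties, for each $k\le\infty$.

(a) Almost surely, a parcel of block $k$ satisfies $N_k(t)+\rho_t\le h_k(t,\xi)$ whenever it is present. Equality holds if it is saturated and $\hth_t\in I_k$.

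(b) Let $c$ be an interior point of $I_k$, and let $t_1<t_2$ and $\mu>0$. Suppose that mass at least $\mu$ of block $k$ has $\hth_{t_1}\le c$, and that $h_k-N_k\ge\mu$ on $[t_1,t_2]$ for all its parcels. Then $m_k(t_2)\ge\mu$.

(c) If $s$ is constant on block $k$, then
$$
m_k(t)=\min\Big\{\ell_k,\ \inf_{r\le t}\big(h_k(r,\xi)-N_k(r)\big)^+\Big\}.
$$
\end{lem}

\begin{proof}
We first show that (a) implies (b) and (c) for the same $k$. In (b) we may increase $c$ slightly, so that Lemma \ref{basic}(b) applies almost surely at this level. Let $\tau$ be the last time in $[t_1,t_2]$ at which mass at least $\mu$ of the block has $\hth\le c$. It exists by left continuity. The parcels with $\rho_\tau<\mu$ have mass $\mu$ and satisfy $\hth_\tau\le c$. If one of them had $\tau_c\in[\tau,t_2)$, then $\rho_{\tau_c}<\mu$ by the choice of $\tau$. By (a) it would be unsaturated at $\tau_c$, which is excluded. This proves (b). In (c), the upper bound follows from (a) and the monotonicity of $m_k$, and the lower bound is (b) with $t_1=0$.

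For a present moist parcel, the constraint $s\le S$ reads
\begin{equation}\label{con}
R_t\le-s/2-\varphi(\hth_t)-t+V,
\end{equation}
with equality at saturation. For block $\infty$ the right side is negative when $0\le\hth_t\le c_*$. So the present parcels of this block have $\hth_t<0$ and lie below all other moist parcels. For them $R_t=\rho_t$ and $V=0$, and (a) follows. By (c), $m_\infty(t)=b-t$.

For a present parcel of block $k<\infty$, put $\bar R=R_t-(b-t)\ge0$. Then \eqref{con} becomes
$$
\bar R\le\xi-(\varphi(\hth_t)-\varphi_k)+V .
$$
If $\hth_t\in J_k$, this says $\bar R\le\xi+\chi_kp_k(1-\bar R)$. It implies $\bar R\le h_k$, with equality at saturation in $I_k$. On the lowest fifth of $J_{k-1}$ it gives $\bar R\le\xi\le h_k$. At all higher temperatures up to $c_*$ we have $\varphi-\varphi_k-V\ge2\eps_{k-1}>\xi$, so these temperatures cannot occur. Thus the present parcels of different blocks never change order, and $\bar R=N_k+\rho_t$. This proves (a).

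The same computation shows that admissibility of the data amounts to the inequality in (a) at $t=0$. It is clear for $k=\infty$, and follows from \eqref{window} for $k<\infty$.
\end{proof}

\subsection{There may be no flow map}
Take $\ell_k=2^{-n}$ for $k=3n$, and $\ell_k=0$ for the other finite $k$. Let $\xi\in(0,\ell_k)$ be the mass of parcels of the same block which lie initially below the given one. We use $\xi$ as a label within the block.

Suppose that there is a Lagrangian solution on $[0,T)$. We consider only blocks with $k=3n$ and $T_k<T$, and say that such a block \emph{empties} if $m_k(T_k)=0$. We will show that a block empties exactly when some lower one does not. This is impossible because there is no lowest one, as in Yablo's paradox \cite{Yablo}.

Fix $k$ and put
$$
\tau(\xi)=\min\{t:\ N_k(t)+\xi\ge h_k(t,\xi)\}=\min\{t:\ N_k(t)\ge e_k(t)(1-\xi)\}.
$$
The minimum exists because $N_k$ is upper semicontinuous. By \eqref{window}, $T_k-k^{-3}<\tau(\xi)\le T_k$. By left continuity, equality holds in the defining inequality at $t=\tau(\xi)$. The function $\tau$ is nonincreasing.

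\emph{Step 1. Almost every parcel $\xi$ keeps its initial temperature up to time $\tau(\xi)$.}
Let $t<\tau(\xi)$. By semicontinuity there is $\bar\xi>\xi$ with $N_k+\bar\xi<h_k(\cdot,\xi)$ on $[0,t]$. While the parcel is colder than the initial temperature of parcel $\bar\xi$, it has $\rho\le\bar\xi$, and so is unsaturated by Lemma \ref{blocks}(a). By Lemma \ref{basic}(b) it cannot cross the levels just above $\hth_0$ before time $t$. Now let $t\uparrow\tau(\xi)$.

\emph{Step 2. Almost every parcel with $\tau(\xi)<T_k$ is absent at time $T_k$.}
Because the solution is Lagrangian, the parcels with $\tau(\xi)<T_k$ which are present at $T_k$ form a measurable set $\Gamma$ of labels. Suppose that $\xi_0\in\Gamma$ is a density point, and let $t=\tau(\xi_0)<T_k$. At time $t$ the parcels of $\Gamma$ are present, and by Step 1 so are those with $\xi\le\xi_0$. So the present parcels with $\xi\le\xi_0+\delta$ have mass $\xi_0+\delta-o(\delta)$ as $\delta\downarrow0$. By Lemma \ref{blocks}(a) they all satisfy
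$$
\rho_t\le h_k(t,\xi_0+\delta)-N_k(t)=\xi_0+(1-e_k(t))\,\delta .
$$
Since $e_k(t)>0$, this is impossible for small $\delta$. Hence $\Gamma$ is null.

\emph{Step 3. At most one block fails to empty.}
If $N_k(T_k)>0$, then $\tau(\xi)<T_k$ for all $\xi$, and block $k$ empties by Step 2. Suppose that block $k$ does not empty. Then $N_k=0$ from time $T_k$ on. By Steps 1 and 2, a positive mass of the block still has its initial temperature at $T_k$. Since $\hth_{T_k+}=\hth_{T_k}$ almost surely, a positive mass has $\hth_{t_1}\le c$ for some $t_1>T_k$ and some interior point $c$ of $I_k$. After time $t_1$ we have $h_k\ge e_k(t_1)>0$, so $m_k$ stays positive by Lemma \ref{blocks}(b). Therefore every block $j<k$ has $N_j(T_j)>0$ and empties.

We can now choose $k$ such that all blocks $j\ge k$ empty. Then $N_k=0$ throughout the window of block $k$. Hence $\tau\equiv T_k$, and Step 1 gives $m_k(T_k)=\ell_k$. This contradiction proves (ii).

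\subsection{There may be no continuous selection}
Take $T=b$. On block $k=3n+i$ take $\ell_k=2^{-n}$ and $\xi=(4-i)2^{-n}$. This defines $(\theta_0,q_0)$. For $\nu>n_0$, define $q_0^\nu$ by changing $\xi$ to $7\cdot2^{-n}$ on the blocks with $3\nu+2\le k<\infty$. Then $q_0^\nu\to q_0$ uniformly.

Consider any solution with data $(\theta_0,q_0^\nu)$. By Lemma \ref{blocks}(c) and \eqref{window}, each $m_k$ changes only during its own window. So $N_k$ is constant on the window of block $k$, and $h_k$ attains its minimum $\xi$ at $T_k$. The final value of $m_k$ is therefore
$$
\min\{\ell_k,\ (\xi-N_k(T_k))^+\}.
$$
Let $2^{-n}y_n$ be the final present mass of the blocks $3n\le k<\infty$. At time $T_k$, with $k=3n+i$, the windows of the blocks $j\ge3n+3$ have passed, and those of the blocks $k<j\le3n+2$ have not begun. Thus
$$
N_k(T_k)=2^{-n}\big(y_{n+1}/2+2-i\big).
$$
The modified blocks keep all their mass, since $N_k+\ell_k\le6\cdot2^{-n}$. So $y_{\nu+1}=6$, the blocks $3\nu$ and $3\nu+1$ lose all their mass, and $y_\nu=4$. If $n<\nu$ and $2\le y_{n+1}\le4$, each of the three blocks $3n+i$ keeps mass $2^{-n}(2-y_{n+1}/2)$. Hence
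$$
y_n=\frac{y_{n+1}}2+3\Big(2-\frac{y_{n+1}}2\Big)=6-y_{n+1}.
$$
It follows that $y_{n_0}$ is $4$ or $2$, according as $\nu-n_0$ is even or odd.

Take $t=b/2$, and let $c$ lie in the upper four fifths of $J_{k_0-1}$. By the proof of Lemma \ref{blocks},
$$
|\{\theta_t^\nu\le c\}|=A(c)+b-t+2^{-n_0}y_{n_0}.
$$
The $L^1$ distance between two monotone profiles equals that between their distribution functions. Therefore
$$
\|\theta_t^\nu-\theta_t^{\nu+1}\|_{L^1}\ge\tfrac45\,|J_{k_0-1}|\,2^{1-n_0}
$$
for all $\nu$. This proves (iii), and completes the proof of Theorem \ref{counter}. \qed

\begin{rem}
The function \eqref{Qex} is not of the form \eqref{lift}, and the moisture in these examples is discontinuous. We have not decided whether smooth data, or all deterministic data in a lifted column, must have some Lagrangian solution. By Example \ref{ex}, such a solution could not always be buoyant.
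\end{rem}

\begin{thebibliography}{9}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{report} O. Bokhove, B. Cheng, A. Dedner, G. Esler, J. Norbury, M. R. Turner, J. Vanneste and M. Cullen, \emph{Convection in a single column -- modelling, algorithm and analysis}, Study Group report, 2016, arXiv:1608.05245.

\bibitem{CCCNT} B. Cheng, J. Cheng, M. Cullen, J. Norbury and M. Turner, \emph{A rigorous treatment of moist convection in a single column}, SIAM J. Math. Anal. 49 (2017), no. 5. Statements are numbered as in arXiv:1608.05822.

\bibitem{QJ} B. Cheng, M. J. P. Cullen, J. G. Esler, J. Norbury, M. R. Turner, J. Vanneste and J. Cheng, \emph{A model for moist convection in an ascending atmospheric column}, Q. J. R. Meteorol. Soc. 143 (2017), 2925--2939.

\bibitem{Goldman} D. Goldman, \emph{Weak Lagrangian solutions to a one dimensional model of the moist semi-geostrophic equations}, Master's thesis, University of Toronto, 2008.

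\bibitem{HT} B. L. Harris and R. Tailleux, \emph{Assessment of algorithms for computing moist available potential energy}, arXiv:1712.02112.

\bibitem{TN} M. R. Turner and J. Norbury, \emph{Non-uniqueness in a single column model for moist convection}, J. Atmos. Sci. 77 (2020).

\bibitem{Yablo} S. Yablo, \emph{Paradox without self-reference}, Analysis 53 (1993), 251--252.

\end{thebibliography}

\end{document}
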